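\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\setlist[itemize]{leftmargin=*}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\good}{\mathcal{G}}
\newcommand{\de}{\partial}
\newcommand{\uno}{\mathbf{1}}
\newcommand{\weakto}{\rightharpoonup}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dive}{div}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{rmk}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{thm}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
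\newtheorem*{thm*}{Theorem}
\newtheorem*{corollary*}{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of regularity for parametrized varifolds]{A short proof of the regularity of parametrized integer stationary varifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pigati and Rivi\`ere proved that a parametrized two-dimensional stationary varifold is a smooth branched minimal immersion with constant multiplicity. We give a short proof of their theorem, in its global and local forms. A partition of unity shows that the parametrization solves a conductivity equation. A single blow-up, together with the weak continuity of Jacobians, then shows that the multiplicity is constant. No regularity, compactness or structure theorem for varifolds is used.
\end{abstract}

\maketitle

\section{Introduction}

Stationary integer varifolds are the weak minimal submanifolds produced by min-max methods. They are smooth on a dense open subset of their support, by Allard's theorem \cite{allard}, and their almost everywhere regularity in Euclidean space has recently been announced \cite{ae}. They can have singularities along curves already in dimension two, as three half-planes meeting at equal angles show.

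The varifolds which arise from Rivi\`ere's viscosity method \cite{rivminmax} carry more structure. They are images of a closed Riemann surface $\Sigma$ under a weakly conformal $W^{1,2}$ map $\Phi$, weighted by a bounded function $N:\Sigma\to\N\setminus\{0\}$, and the piece coming from almost any domain $\omega\subseteq\Sigma$ is stationary away from $\Phi(\de\omega)$. Pigati and Rivi\`ere called these objects \emph{parametrized stationary varifolds} (see Definition \ref{pardef}) and characterized them as follows.

\begin{thm*}[Pigati--Rivi\`ere \cite{pr}]
Let $\M$ be a closed submanifold of $\R^q$, or $\M=\R^q$. The parametrized stationary varifolds in $\M$ are exactly the triples $(\Sigma,\Phi,N)$ where $\Phi:\Sigma\to\M$ is a nonconstant smooth conformal harmonic map and $N$ is a.e.\ equal to a positive integer constant. Such a map $\Phi$ is a branched minimal immersion.
\end{thm*}

The purpose of this paper is to give a simpler proof. The result is contained in Theorem \ref{main} and Remark \ref{converse}, together with its local version \cite[Theorem~5.7]{pr}.

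The theorem is an ingredient of the multiplicity one results in \cite{multone} and, recently, in \cite{gaiali}. The theory has been extended to free boundary and Legendrian problems \cite{pigati,legendrian}, but we know of no proof of the statement above other than the original one. That proof starts from the case of constant $N$, settled in a separate paper \cite{rivtarget} by means of Allard's theorem. It then treats varifolds contained in a polyhedral cone, using a topological lemma on triods, and shows that blow-ups are again parametrized varifolds with integer multiplicity. These results are combined with the Allard--Almgren structure theorem \cite{allalm}, a study of the points where a blow-up exists, a removability lemma and an induction on the density.

The present proof needs none of these steps. It consists of two observations.
\begin{itemize}
\item \emph{Variations in the target generate all variations.} The preimage of a ball of radius $s$ carries energy $O(s^2)$. This alone implies that every test function on the domain is a weak $W^{1,2}$ limit of functions which locally factor through $\Phi$. Hence, before anything is known about the regularity of $\nabla\Phi$ or $N$, we have
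\[ -\dive(N\nabla\Phi)=N\,A(\Phi)(\nabla\Phi,\nabla\Phi). \]
For constant $N$ this is already the theorem of \cite{rivtarget}.
\item \emph{The equation provides a conjugate map, whose Jacobian detects $N^2$.} Let $(u_k,N_k)$ be rescalings of $(\Phi,N)$ at any given point. A short computation shows that, near almost every point, the limit $u$ parametrizes a piece of a plane with some constant real multiplicity $n$. Writing $J$ for the Jacobian of the projection to this plane, we get the weak limits
\[ \tfrac12N_k|\nabla u_k|^2\weakto nJ(u),\qquad N_k^2J(u_k)\weakto n^2J(u). \]
Now $J(u_k)\le\frac12|\nabla u_k|^2$, while $N_k\le n+o(1)$ by the monotonicity formula. This forces $N_k\to n$. An integer valued function all of whose blow-ups are constant is itself constant.
\end{itemize}

The second part starts from the differential equation, so it also gives a direct proof of the following fact (see Theorem \ref{condthm}).

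\begin{corollary*}
If a nonconstant weakly conformal map $\Phi\in W^{1,2}(B_1(0),\R^q)$ solves $\dive(N\nabla\Phi)=0$ with $N\in L^\infty(B_1(0),\N\setminus\{0\})$, then $N$ is a.e.\ constant and $\Phi$ is harmonic.
\end{corollary*}

In \cite{pr} this is deduced from the regularity theory for varifolds, and an analytic proof for $q>2$ is asked for. Ours uses test functions, weak convergence and Sto\"ilow's factorization.

Several ideas are borrowed. Section \ref{basicsec} is not new: it contains the usual monotonicity formula \cite[Section~17]{simon} and short proofs of parts of \cite[Propositions~2.4 and~2.8]{pr}, by a method which goes back to Gr\"uter \cite{gruter}. Lemma \ref{small} is a form of the estimate of diameter by capacity and volume in \cite{mrv}, and the approximation in Theorem \ref{pde} is modelled on the discrete convolutions of analysis on metric spaces \cite{hkst}. Blowing up to a cone and passing to quasiconformal coordinates are also features of \cite{pr}, where the classical conjugate functions are used for the conductivity equation. Exploiting Jacobians as weakly continuous quantities in conductivity problems is familiar from homogenization \cite{tartar}.

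The paper is organized as follows.
\begin{itemize}
\item Section \ref{basicsec} contains the definitions, the monotonicity formula and the continuity of $\Phi$.
\item In Section \ref{pdesec} we derive the differential equation (see Theorem \ref{pde}).
\item In Section \ref{blowsec} we prove that all blow-ups of $N$ are constant (see Theorem \ref{blow}).
\item Section \ref{regsec} completes the proof of the main theorem.
\item Section \ref{condsec} proves the corollary.
\item The appendix states the classical results that we quote.
\end{itemize}

\section{Monotonicity and continuity}\label{basicsec}

Let $\M$ be a closed smooth submanifold of $\R^q$, or $\R^q$ itself. Its second fundamental form $A$ is taken with the sign for which harmonic maps solve $-\Delta\Phi=A(\Phi)(\nabla\Phi,\nabla\Phi)$. A Sobolev map is \emph{weakly conformal} if $|\de_1\Phi|=|\de_2\Phi|$ and $\de_1\Phi\cdot\de_2\Phi=0$ a.e., in conformal coordinates. We write $B_r(x)$ for discs in $\C$, $B_r:=B_r(0)$, and $|E|$ for the Lebesgue measure of $E\subseteq\C$.

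\begin{definition}[parametrized stationary varifolds, {\cite[Definitions~2.1, 2.2 and~2.9]{pr}}]\label{pardef}
Let $S$ be a closed connected Riemann surface or an open subset of $\C$. Let $\Phi\in W^{1,2}_{loc}(S,\R^q)$ be weakly conformal, with values in $\M$, and let $N\in L^\infty(S,\N\setminus\{0\})$. Suppose that, for every nonnegative $\rho\in C^\infty_c(S)$ and a.e.\ regular value $t>0$, the domain $\omega=\{\rho>t\}$ satisfies
\begin{equation}\label{eq:def}
\int_\omega N\langle\nabla(F(\Phi));\nabla\Phi\rangle=\int_\omega N\,F(\Phi)\cdot A(\Phi)(\nabla\Phi,\nabla\Phi)
\end{equation}
for all $F\in C^\infty_c(\M\setminus\Phi(\de\omega),\R^q)$. Both sides are conformally invariant, and $\Phi(\de\omega)$ refers to the continuous representative of $\Phi|_{\de\omega}$, which exists for a.e.\ $t$.

We call $(S,\Phi,N)$ a \emph{parametrized stationary varifold} if $S$ is closed and $\Phi$ is nonconstant. We call it a \emph{local parametrized stationary varifold} if $S\subseteq\C$ and $\int_{\{|\Phi-p|<s\}}N|\nabla\Phi|^2=O(s^2)$, uniformly in $p\in\R^q$.
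\end{definition}

Set $m:=\frac12N|\nabla\Phi|^2$ and $d\mu:=m\,dx$. Where $\nabla\Phi\neq0$, let $P$ be the orthogonal projection of $\R^q$ onto the image of $\nabla\Phi$. By conformality,
\[ N(\de_1\Phi\otimes\de_1\Phi+\de_2\Phi\otimes\de_2\Phi)=mP,\qquad N\,A(\Phi)(\nabla\Phi,\nabla\Phi)=mH, \]
where $(a\otimes b)c:=(b\cdot c)a$ and $|H|\le\kappa$ for a constant $\kappa=\kappa(\M)$. Thus \eqref{eq:def} gives
\begin{equation}\label{eq:stat}
\int_\omega\tr\big(P\,DF(\Phi)\big)\,d\mu=\int_\omega F(\Phi)\cdot H\,d\mu\quad\text{for all }F\in C^\infty_c(\R^q\setminus\Phi(\de\omega),\R^q).
\end{equation}
Let $\good$ be the set of points $x$ where $m$ is approximately continuous and $\Phi$ is approximately differentiable, with nonzero conformal differential $\nabla\Phi(x)$. It contains almost every point of $\{\nabla\Phi\neq0\}$ (see \cite[Sections~1.7 and~6.1]{evans}).

The next lemma uses only conformality, \eqref{eq:stat} and $|H|\le\kappa$. In particular it holds for real valued $N\ge1$.

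\begin{lemma}[monotonicity formula]\label{mono}
Assume \eqref{eq:stat} on an open set $\omega\Subset S$. Given $p\in\R^q$, let $M(s):=\mu(\omega\cap\{|\Phi-p|<s\})$. For $0<\sigma<s\le\dist(p,\Phi(\de\omega))$ we have
\begin{equation}\label{eq:mono}
e^{\kappa\sigma}\frac{M(\sigma)}{\sigma^2}+\int_{\omega\cap\{\sigma\le|\Phi-p|<s\}}\frac{|(I-P)(\Phi-p)|^2}{|\Phi-p|^4}\,d\mu\le e^{\kappa s}\frac{M(s)}{s^2}.
\end{equation}
If $p=\Phi(x)$ with $x\in\omega\cap\good$, then also
\begin{equation}\label{eq:dens}
\pi N(x)\le e^{\kappa s}\frac{M(s)}{s^2}.
\end{equation}
\end{lemma}

\begin{proof}
We may take $p=0$. Let $R:=\dist(0,\Phi(\de\omega))$ and let $\nu$ be the image under $|\Phi|$ of the measure $|(I-P)\Phi|^2|\Phi|^{-4}\mu$ on $\omega\cap\{\Phi\neq0\}$. Testing \eqref{eq:stat} with $F(y)=y\int_{|y|}^\infty\psi$, for $0\le\psi\in C^\infty_c((0,R))$, we find
\[ 2M-sM'+s^3\nu\le\kappa sM \]
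as distributions on $(0,R)$. Hence $(e^{\kappa s}s^{-2}M)'\ge\nu$. Since $M$ is left continuous, this is \eqref{eq:mono}.

Now let $x\in\omega\cap\good$, $\Phi(x)=0$ and $L:=|\de_1\Phi(x)|^{-1}$. For small $\sigma$,
\[ \frac{M(\sigma)}{\sigma^2}\ge\int_{B_L}m(x+\sigma z)\,\uno_{\{|\Phi(x+\sigma z)|<\sigma\}}\,dz. \]
As $\sigma\to0$ the integrand tends to $m(x)$ in measure on $B_L$. Since $\pi L^2m(x)=\pi N(x)$, Fatou's lemma and \eqref{eq:mono} give \eqref{eq:dens}.
\end{proof}

\begin{proposition}[continuity]\label{cont}
In both cases of Definition \ref{pardef}, $\Phi$ has a continuous representative, for which \eqref{eq:def} holds on every open set $\omega\Subset S$.
\end{proposition}

\begin{proof}
Work in a chart and fix a point $x_0$ and $0<\delta<1$. Taking $\rho$ radial, we see that \eqref{eq:stat} holds on $B_r(x_0)$ for a.e.\ small $r$. By Lemma \ref{cl} we can choose such a disc $\omega$ and a point $p\in\R^q$ so that the trace of $\Phi$ satisfies $|\Phi-p|\le\delta$ on $\de\omega$, and $\mu(\omega)<\pi e^{-\kappa}\delta^2$. No $x\in\omega\cap\good$ can have $|\Phi(x)-p|>2\delta$, since \eqref{eq:dens} with $s=\delta$ would give $N(x)<1$. So $(|\Phi-p|-2\delta)^+$ has zero gradient a.e.\ in $\omega$ and zero trace, and therefore vanishes. Thus the essential oscillation of $\Phi$ is zero at every point, and $\Phi$ has a continuous representative.

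Given any open $\omega\Subset S$ and $F$ as in \eqref{eq:def}, the set $Z:=\omega\cap\Phi^{-1}(\supp F)$ is compact. Choose $0\le\rho\in C^\infty_c(\omega)$ with $\rho=1$ on $Z$. For a.e.\ $t\in(0,1)$ we may use $F$ on the domain $\{\rho>t\}$, and both integrands vanish a.e.\ on the rest of $\omega$.
\end{proof}

We use this representative from now on.

\begin{rmk}[quadratic growth]\label{growth}
On every coordinate disc $\Omega\Subset S$ there is a constant $K$ such that
\begin{equation}\label{eq:growth}
\int_{\Omega\cap\{|\Phi-p|<s\}}|\nabla\Phi|^2\le Ks^2\quad\text{for all }p\in\R^q,\ s>0.
\end{equation}
Only small $s$ matter, as the energy on $\Omega$ is finite. In the local case the bound is part of the definition. In the closed case it follows from \eqref{eq:mono} with $\omega=S$, whose boundary is empty.
\end{rmk}

\section{From variations in the target to the differential equation}\label{pdesec}

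In this section $\Omega\subset\C$ is a disc and $\Phi\in W^{1,2}(\Omega,\R^q)$ is any nonconstant continuous map satisfying \eqref{eq:growth}. The letter $C$ denotes constants depending only on $K$ and $q$. We use \eqref{eq:growth} through the cut-off functions
\[ \eta_{p,s}:=\min\big\{1,(2-s^{-1}|\Phi-p|)^+\big\}, \]
which satisfy
\begin{equation}\label{eq:eta}
\int_\Omega|\nabla\eta_{p,s}|^2\le4K,\qquad\nabla\eta_{p,s}=0\text{ a.e.\ outside }\{s<|\Phi-p|<2s\}.
\end{equation}

\begin{lemma}[fibers are negligible and do not separate]\label{fibers}
For every $p\in\R^q$ the open set $\{\Phi\neq p\}$ is connected and has full measure in $\Omega$.
\end{lemma}

\begin{proof}
Let $V$ be one of its components. The function $1-\eta_{p,s}$ vanishes near $\Omega\cap\de V$, so by \eqref{eq:eta} the functions $\uno_V(1-\eta_{p,s})$ are bounded in $W^{1,2}(\Omega)$. They converge to $\uno_V$ as $s\to0$, hence $\uno_V\in W^{1,2}(\Omega)$. A Sobolev function with only two values is a.e.\ constant. So $V$ has full measure, and there is no other component.
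\end{proof}

\begin{lemma}[preimages of small balls have small components]\label{small}
Let $Q\Subset\Omega$ be an open square. Each connected component of $Q\cap\{|\Phi-p|<s\}$ has diameter at most
\[ d(p,s):=C\,\big|Q\cap\{|\Phi-p|<2s\}\big|^{1/2}, \]
and $\sup_pd(p,s)\to0$ as $s\to0$.
\end{lemma}

\begin{proof}
Say $Q=(0,a)^2$, and let $\eta:=\eta_{p,s}$ and $E:=Q\cap\{|\Phi-p|<2s\}$. On almost every segment $\{t\}\times(0,a)$ which meets $\{|\Phi-p|<s\}$, the function $\eta$ is absolutely continuous and takes the value $1$. So the integral of $a^{-1}\eta+|\nabla\eta|$ along that segment is at least $1$. By Fubini's theorem and \eqref{eq:eta}, the projection of $Q\cap\{|\Phi-p|<s\}$ to the first axis has length at most
\[ \int_Q(a^{-1}\eta+|\nabla\eta|)\le a^{-1}|E|+2\sqrt K\,|E|^{1/2}\le(1+2\sqrt K)|E|^{1/2}. \]
The same holds for the second axis. As connected sets project to intervals, the first claim follows.

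By Lemma \ref{fibers}, the image under $\Phi$ of Lebesgue measure on $Q$ has no atoms. It is a finite measure with compact support, so its value on balls of radius $2s$ tends to zero uniformly.
\end{proof}

\begin{thm}[the differential equation]\label{pde}
Let $(S,\Phi,N)$ be a parametrized stationary varifold, possibly local, and let $\Omega\Subset S$ be a coordinate disc on which $\Phi$ is nonconstant. Then
\begin{equation}\label{eq:pde}
-\dive(N\nabla\Phi)=mH\quad\text{in }\mathcal D'(\Omega,\R^q).
\end{equation}
\end{thm}

\begin{proof}
It suffices to prove the vector identity
\begin{equation}\label{eq:weak}
\int N\,(\de_1\phi\,\de_1\Phi+\de_2\phi\,\de_2\Phi)=\int\phi\,mH
\end{equation}
when $Q\Subset\Omega$ is a square, $\phi\in C^\infty_c(Q)$ and $|\nabla\phi|\le1$.

\emph{Step 1.} By rescaling a periodic partition of unity on $\R^q$, for each $s>0$ we get a smooth partition of unity $(\psi_i)$ and points $p_i$ with these properties: $\psi_i$ has compact support in $\{|y-p_i|<s\}$, $|\nabla\psi_i|\le C/s$, and each point of $\R^q$ lies in at most $C$ of the balls $\{|y-p_i|<2s\}$. Let $\mathcal U_i$ be the family of components of $Q\cap\{|\Phi-p_i|<s\}$. Pick a point $x_U$ in each component $U$ and define
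\[ \phi_s:=\sum_i\sum_{U\in\mathcal U_i}\phi(x_U)\,\uno_U\,\psi_i(\Phi). \]

Take $s$ so small that $\delta_s:=\sup_pd(p,s)<\dist(\supp\phi,\de Q)$. Every $U\in\mathcal U_i$ with $\phi(x_U)\neq0$ lies in the compact set $Z:=\{\dist(\cdot,\supp\phi)\le\delta_s\}\subset Q$, so $|\Phi-p_i|=s$ on $\de U$. Hence $\uno_U\psi_i(\Phi)\in W^{1,2}_0(Q)$. By Proposition \ref{cont}, with $\omega=U$ and $F$ equal to $\psi_i$ times a constant vector, this function satisfies \eqref{eq:weak}.

Only finitely many terms of $\phi_s$ are nonzero. Indeed, the compact set $Z\cap\Phi^{-1}(\supp\psi_i)$ is empty for all but finitely many $i$, and it meets finitely many of the disjoint open sets in $\mathcal U_i$, since they cover it. Therefore $\phi_s$ satisfies \eqref{eq:weak}.

\emph{Step 2.} Since $\sum_i\psi_i=1$, on $Q$ we have
\[ \phi_s-\phi=\sum_{i,U}(\phi(x_U)-\phi)\uno_U\,\psi_i(\Phi),\qquad\nabla\phi_s=\sum_{i,U}(\phi(x_U)-\phi)\uno_U\nabla(\psi_i(\Phi)). \]
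At each point at most $C$ terms are nonzero, and $|\phi(x_U)-\phi|\le d(p_i,s)$ on $U\in\mathcal U_i$. Thus $|\phi_s-\phi|\le\delta_s\to0$. Moreover, by \eqref{eq:growth},
\[ \int_Q|\nabla\phi_s|^2\le C\sum_i\frac{d(p_i,s)^2}{s^2}\int_{Q\cap\{|\Phi-p_i|<s\}}|\nabla\Phi|^2\le C\sum_i\big|Q\cap\{|\Phi-p_i|<2s\}\big|\le C|Q|. \]
So $\phi_s\to\phi$ uniformly and $\nabla\phi_s\weakto\nabla\phi$ in $L^2$, and \eqref{eq:weak} passes to the limit.
\end{proof}

\section{Blow-up of the multiplicity function}\label{blowsec}

Throughout this section $\Omega\subset\C$ is a disc and we assume only the following:
\begin{itemize}
\item $\Phi\in W^{1,2}(\Omega,\R^q)$ is continuous, nonconstant, weakly conformal and satisfies \eqref{eq:growth};
\item $N:\Omega\to[1,\Lambda]$ is measurable, for some $\Lambda<\infty$;
\item \eqref{eq:pde} holds, with $m=\frac12N|\nabla\Phi|^2$ and some measurable $H$ such that $|H|\le\kappa$.
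\end{itemize}
By approximation, \eqref{eq:pde} can be tested with any bounded, compactly supported $W^{1,2}$ map. The choice $\uno_\omega F(\Phi)$ gives \eqref{eq:stat}, so Lemma \ref{mono} applies to every open $\omega\Subset\Omega$.

\begin{thm}[blow-ups of $N$ are constant]\label{blow}
For every $x_0\in\Omega$ and every sequence of radii $r_k\to0$, a subsequence of $N(x_0+r_k\,\cdot)$ converges in measure on $B_1$ to a constant.
\end{thm}

We prepare the proof with three lemmas. After translations, $x_0=0$ and $\Phi(0)=0$. Take a square $Q\Subset\Omega$ centered at $0$. By Lemma \ref{small}, for small $s$ the component $\omega$ of $Q\cap\{|\Phi|<s\}$ containing $0$ is relatively compact in $Q$, so that $|\Phi|=s$ on $\de\omega$. Apply \eqref{eq:mono} on $\omega$, with $\sigma\to0$, and then replace $\Omega$ with a small disc in $\omega$ centered at $0$. In this way we may assume
\begin{equation}\label{eq:norm}
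\int_\Omega\frac{|(I-P)\Phi|^2}{|\Phi|^4}\,d\mu<\infty,\qquad\kappa\diam\Phi(\Omega)\le1.
\end{equation}
By Lemma \ref{fibers}, $\Phi\neq0$ a.e., so $\ell(r):=\max_{\overline{B_r}}|\Phi|$ is positive.

For $p\in\Phi(\Omega)$ and a bounded, compactly supported $\phi\in W^{1,2}(\Omega)$ with $\phi\ge0$, we test \eqref{eq:pde} with $\phi\,(\Phi-p)$. Since $N|\nabla\Phi|^2=2m$ and $|(\Phi-p)\cdot H|\le1$, we obtain
\begin{equation}\label{eq:sub}
\int\phi\,m\le-\frac12\int N\,\nabla\phi\cdot\nabla|\Phi-p|^2.
\end{equation}

\begin{lemma}[maximum principle and doubling]\label{doubling}
For each disc $D\Subset\Omega$ and each $p\in\Phi(\Omega)$ we have $\max_{\overline D}|\Phi-p|=\max_{\de D}|\Phi-p|$. Moreover, $\ell(2r)\le C(K)\,\ell(r)$ whenever $B_{3r}\Subset\Omega$.
\end{lemma}

\begin{proof}
With $\phi=\uno_D(|\Phi-p|^2-\max_{\de D}|\Phi-p|^2)^+$, inequality \eqref{eq:sub} gives $\int N|\nabla\phi|^2\le0$. So $\phi=0$, which is the first claim.

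Suppose $\ell(r)\le s$ and $2s\le\ell(2r)$, and let $g:=1-\eta_{0,s}$. For $2r<t<3r$, the function $g$ takes the value $1$ on $\de B_t$, by the first claim. Since $g=0$ on $B_r$, integration along rays bounds its mean on $\de B_t$ by $\frac1{2\pi r}\int_{B_{3r}}|\nabla g|$. Hence, for a.e.\ such $t$,
\[ 1\le\frac1{2\pi r}\int_{B_{3r}}|\nabla g|+\int_{\de B_t}|\nabla g|\,d\mathcal H^1. \]
Integrating in $t$ and using \eqref{eq:eta}, we get
\[ r\le2\int_{B_{3r}}|\nabla g|\le4\sqrt K\,\big|B_{3r}\cap\{s<|\Phi|<2s\}\big|^{1/2}. \]
If $\ell(2r)\ge2^j\ell(r)$, this applies to $s=2^i\ell(r)$ for $i=0,\dots,j-1$. The corresponding subsets of $B_{3r}$ are disjoint, so $j\le144\pi K$.
\end{proof}

On $B_1$ we now define
\[ u_k:=\frac{\Phi(r_k\,\cdot)}{\ell(r_k)},\qquad N_k:=N(r_k\,\cdot),\qquad P_k:=P(r_k\,\cdot),\qquad m_k:=\tfrac12N_k|\nabla u_k|^2. \]
We write $\nabla^\perp:=(-\de_2,\de_1)$.

\begin{lemma}[the blow-up and its conjugate]\label{limit}
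There exist $u,v,v_k\in W^{1,2}(B_1,\R^q)$ such that, along a subsequence, the following hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $u_k\to u$ locally uniformly and weakly in $W^{1,2}$. The map $u$ is nonconstant, satisfies \eqref{eq:growth} on $B_1$, and $u(0)=0$.
\item $v_k\weakto v$ in $W^{1,2}$ and $\nabla v_k-N_k\nabla^\perp u_k\to0$ in $L^2$.
\item Let $T:=\de_1u\otimes\de_2v-\de_2u\otimes\de_1v$ and $m_\infty:=\frac12\tr T$. Then $m_k\weakto m_\infty$ as Radon measures and, almost everywhere,
\begin{equation}\label{eq:cone}
T=T^t,\qquad Tu=m_\infty u,\qquad|\nabla u|^2+|\nabla v|^2\le2(1+\Lambda)m_\infty.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The bound \eqref{eq:growth} is scale invariant and $|u_k|\le1$, so $\int_{B_1}|\nabla u_k|^2\le K$. If $B_R(z)\subseteq B_1$ and $r<R$, Lemma \ref{cl} and the maximum principle of Lemma \ref{doubling} give
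\[ \diam u_k(B_r(z))\le2\Big(\frac{2\pi K}{\log(R/r)}\Big)^{1/2}. \]
So a subsequence converges as stated, by the Arzel\`a--Ascoli theorem. The limit satisfies \eqref{eq:growth} by lower semicontinuity. It is nonconstant because $u_k(0)=0$, while $\max_{\overline{B_{1/2}}}|u_k|\ge1/C(K)$ by doubling.

(ii) Let $\phi\in C^\infty_c(B_1,\R^q)$. The rescaled forms of \eqref{eq:pde} and of \eqref{eq:sub}, the latter with $p=0$ and test function $|\phi|$, give
\[ \Big|\int N_k\langle\nabla u_k;\nabla\phi\rangle\Big|\le\kappa\ell(r_k)\int|\phi|\,m_k\le\kappa\ell(r_k)\Lambda\sqrt K\,\|\nabla\phi\|_{L^2}. \]
As $\ell(r_k)\to0$, the solutions $h_k\in W^{1,2}_0(B_1,\R^q)$ of $\Delta h_k=\dive(N_k\nabla u_k)$ tend to zero in $W^{1,2}$. The field $N_k\nabla^\perp u_k-\nabla^\perp h_k$ is curl free and bounded in $L^2$. We let $v_k$ be its primitive with zero mean, and $v$ a weak limit.

(iii) By (ii), the matrix $m_kP_k$ differs from $\de_1u_k\otimes\de_2v_k-\de_2u_k\otimes\de_1v_k$ by a term tending to zero in $L^1$. By Lemma \ref{jac}, $m_kP_k\weakto T$ as Radon measures. Hence $T$ is symmetric and, taking traces, $m_k\weakto m_\infty$. The inequality in \eqref{eq:cone} follows by lower semicontinuity from $|\nabla u_k|^2+|N_k\nabla^\perp u_k|^2\le2(1+\Lambda)m_k$. Finally, using $|u_k|\le1$, scaling and \eqref{eq:norm},
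\[ \Big(\int_{B_1}|m_ku_k-m_kP_ku_k|\Big)^2\le\Big(\int_{B_1}m_k\Big)\int_{B_{r_k}}\frac{|(I-P)\Phi|^2}{|\Phi|^4}\,d\mu\to0. \]
Since $u_k\to u$ locally uniformly, we conclude that $Tu=m_\infty u$.
\end{proof}

The subsequence is fixed from now on. We do not know yet that $u$ is conformal, but the relations \eqref{eq:cone} can be integrated explicitly. For a map $f$ with values in $\R^q$, let $J(f):=\de_1f^1\de_2f^2-\de_2f^1\de_1f^2$, so that $J(f)\le\frac12|\nabla f|^2$.

\begin{lemma}[the blow-up is locally planar]\label{planar}
There is a connected open set $V\subseteq B_1$ of full measure, each point of which lies in a disc $W\Subset V$ with the following property. For some real number $n>0$ and in suitable orthonormal coordinates of $\R^q$, the map $u$ sends $\overline W$ injectively into $\R^2\times\{0\}$,
\begin{equation}\label{eq:planar}
J(u)>0,\qquad m_\infty=nJ(u),\qquad J(v)=n^2J(u)\qquad\text{a.e.\ on }W,
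\end{equation}
and $\int_Em_\infty=n|u(E)|$ for all compact $E\subseteq\overline W$.
\end{lemma}

\begin{proof}
\emph{Step 1.} We construct polar coordinates for $u$. By Lemma \ref{fibers}, $V_0:=\{u\neq0\}$ is connected and has full measure. On $V_0$ the $1$-form $|u|^{-2}u\cdot dv$ is closed, because by \eqref{eq:cone} its distributional differential is
\[ \Big(\frac{\tr T}{|u|^2}-\frac{2\,u\cdot Tu}{|u|^4}\Big)\,dx^1\wedge dx^2=0. \]
On each disc $D\Subset V_0$ we can thus define $w=(\xi,\theta)\in W^{1,2}(D,\R^2)$ by $\xi:=\log|u|$ and
\begin{equation}\label{eq:polar}
u\cdot du=|u|^2d\xi,\qquad u\cdot dv=|u|^2d\theta,
\end{equation}
with $\theta$ determined up to a constant. Again by \eqref{eq:cone},
\[ \det\nabla w=\frac{u\cdot Tu}{|u|^4}=\frac{m_\infty}{|u|^2},\qquad|\nabla w|^2\le2(1+\Lambda)\det\nabla w. \]
So Theorem \ref{stoilow} applies to $w$. If $w$ were constant on one disc, it would be constant on every disc which meets that one. Then $|u|$ would be a positive constant on the connected dense set $V_0$, contradicting $u(0)=0$. Therefore $w$ is locally a quasiconformal homeomorphism outside a discrete, relatively closed subset of $V_0$. Removing this subset from $V_0$ leaves a connected open set $V$ of full measure.

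\emph{Step 2.} Near a point of $V$ we regard $u$ and $v$ as $W^{1,2}$ functions of $(\xi,\theta)$, ranging in a small rectangle. By the chain rule,
\[ \widehat T:=u_\xi\otimes v_\theta-u_\theta\otimes v_\xi=\frac{T}{\det\nabla w}. \]
Hence $\widehat T$ is symmetric, $\tr\widehat T=2|u|^2$ and $\widehat Tu=|u|^2u$. On the other hand, \eqref{eq:polar} says that $u\cdot u_\xi=u\cdot v_\theta=|u|^2$ and $u\cdot u_\theta=u\cdot v_\xi=0$. This gives $\widehat Tu=|u|^2u_\xi$ and $\widehat T^tu=|u|^2v_\theta$, so that $u_\xi=v_\theta=u$. Then $u_\theta\otimes v_\xi=u\otimes u-\widehat T$ is symmetric with trace $-|u|^2$, so $v_\xi$ is parallel to $u_\theta\neq0$. Altogether, almost everywhere,
\[ u_\xi=u,\qquad v_\theta=u,\qquad v_\xi=-\frac{|u|^2}{|u_\theta|^2}\,u_\theta. \]

The first equation gives $u=e^\xi\gamma(\theta)$, with $\gamma\in W^{1,2}$ and $|\gamma|=1$. The other two become $v_\theta=e^\xi\gamma$ and $v_\xi=-e^\xi\beta$, where $\beta:=\gamma'/|\gamma'|^2$; in particular $\beta\in L^2$. Equating the mixed distributional derivatives of $v$, we get $\beta'=-\gamma$. So $\beta$ is $C^1$ and $(|\beta|^2)'=-2\beta\cdot\gamma=0$. Thus $|\beta|$ is a constant $n>0$, and
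\[ |\gamma'|=1/n,\qquad\gamma'=\beta/n^2,\qquad\gamma''=-\gamma/n^2. \]
Hence $\gamma$ runs along a great circle. Choosing coordinates in which its plane is $\C=\R^2\times\{0\}$, we arrive at
\[ u=e^{\xi+i\theta/n},\qquad dv=-in\,du. \]
The map $(\xi,\theta)\mapsto e^{\xi+i\theta/n}$ is a local diffeomorphism with Jacobian $e^{2\xi}/n$, and $m_\infty=e^{2\xi}\det\nabla w$. All the claims now follow on a small disc $W$, by the chain rule and the change of variables formula for $w$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{blow}]
Let $W$, $n$ and the coordinates of $\R^q$ be as in Lemma \ref{planar}. It suffices to show that $N_k\to n$ in measure on $W$. Indeed, the constants $n$ of two overlapping discs must then agree, and $V$ is connected and has full measure.

\emph{Step 1.} We claim that
\begin{equation}\label{eq:upper}
(N_k-n)^+\uno_{\{\nabla u_k\neq0\}}\to0\quad\text{in }L^\infty_{loc}(W).
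\end{equation}
Consider, along any subsequence, points $z_k\to z\in W$ with $r_kz_k\in\good$. By injectivity we can fix $0<s<\dist(u(z),u(\de W))$. For large $k$, inequality \eqref{eq:dens} applies on $r_kW$ with radius $\ell(r_k)s$ and gives
\[ \pi s^2N_k(z_k)\le e^{\kappa\ell(r_k)s}\int_{W\cap\{|u_k-u_k(z_k)|<s\}}m_k. \]
For any $t>s$, the domain of integration is eventually contained in the compact set $E:=\overline W\cap\{|u-u(z)|\le t\}$. Hence
\[ \pi s^2\limsup_kN_k(z_k)\le\int_Em_\infty=n|u(E)|\le n\pi t^2. \]
Letting $t\to s$ we get $\limsup_kN_k(z_k)\le n$, which proves \eqref{eq:upper}.

\emph{Step 2.} By Lemma \ref{limit}(ii), $J(v_k)-N_k^2J(u_k)\to0$ in $L^1$. So Lemma \ref{jac}, Lemma \ref{limit}(iii) and \eqref{eq:planar} give, as distributions on $W$,
\[ J(u_k)\to J(u),\qquad m_k\to nJ(u),\qquad N_k^2J(u_k)\to n^2J(u). \]
Consequently,
\[ (n-N_k)m_k+N_k^2\Big(\tfrac12|\nabla u_k|^2-J(u_k)\Big)=nm_k-N_k^2J(u_k)\to0\quad\text{in }\mathcal D'(W). \]
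On the left, the second term is nonnegative, and the negative part of the first tends to zero in $L^1_{loc}(W)$ by \eqref{eq:upper}. Therefore both terms tend to zero in $L^1_{loc}(W)$.

From the second term we get $\frac12|\nabla u_k|^2\to J(u)\le\frac12|\nabla u|^2$ as distributions. So the weak convergence $\nabla u_k\weakto\nabla u$ is strong in $L^2_{loc}(W)$. From the first term we then get $|N_k-n|\,|\nabla u|^2\to0$ in $L^1_{loc}(W)$. Since $\nabla u\neq0$ a.e.\ on $W$, we conclude that $N_k\to n$ in measure.
\end{proof}

\section{Proof of the regularity theorem}\label{regsec}

The next statement is the only place where we use that $N$ takes integer values.

\begin{proposition}[constant multiplicity]\label{const}
Under the assumptions of Section \ref{blowsec}, if $N$ is integer valued then it is a.e.\ constant on $\Omega$.
\end{proposition}

\begin{proof}
Otherwise, for some integer $j$, both $E:=\{N=j\}$ and $\Omega\setminus E$ have positive measure. Call a disc \emph{balanced} if $E$ fills exactly half of its area. Any open disc in which $E$ and its complement have positive measure compactly contains arbitrarily small balanced discs: slide a small disc along the segment from a density point of $E$ to a density point of the complement.

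By iteration we find balanced discs $D_1\Supset D_2\Supset\cdots$ in $\Omega$, with diameters $r_k\to0$. They have a common point $x_0$, and $D_k\subseteq B_{r_k}(x_0)$. So each of the sets $\{N=j\}$ and $\{|N-j|\ge1\}$ fills at least one eighth of $B_{r_k}(x_0)$, for every $k$. This contradicts Theorem \ref{blow}.
\end{proof}

\begin{thm}[local and global regularity]\label{main}
Let $(S,\Phi,N)$ be a parametrized stationary varifold in $\M$, possibly local. Then $\Phi$ is smooth and solves $-\Delta\Phi=A(\Phi)(\nabla\Phi,\nabla\Phi)$ in conformal coordinates. On each component of $S$ where $\Phi$ is nonconstant, $N$ is a.e.\ constant and $\Phi$ is a branched minimal immersion.
\end{thm}

\begin{proof}
We may assume that $S$ is connected and $\Phi$ is nonconstant. By Proposition \ref{cont} and Remark \ref{growth}, $\Phi$ is continuous and satisfies \eqref{eq:growth} on every coordinate disc $\Omega\Subset S$. By Lemma \ref{fibers}, if $\Phi$ is constant on a nonempty open subset of such a disc, it is constant on the whole disc. As $S$ is connected, $\Phi$ is therefore nonconstant on each of them.

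Theorem \ref{pde} and Proposition \ref{const} show that $N$ is a.e.\ constant on every such disc, hence on $S$. Dividing \eqref{eq:pde} by $N$ we obtain the harmonic map equation, and Theorem \ref{harm} gives the remaining assertions.
\end{proof}

\begin{rmk}[the converse]\label{converse}
Let $\Phi:\Sigma\to\M$ be a nonconstant smooth conformal harmonic map on a closed Riemann surface, and let $N$ be a positive integer. For $\omega$ and $F$ as in Definition \ref{pardef}, the map $\uno_\omega F(\Phi)$ is smooth. Using it as a test function in the harmonic map equation gives \eqref{eq:def}. So $(\Sigma,\Phi,N)$ is a parametrized stationary varifold.
\end{rmk}

\section{An application to conformal solutions of the conductivity equation}\label{condsec}

When the differential equation is given, the growth bound \eqref{eq:growth} need not be assumed. We thus recover \cite[Theorem~6.2]{pr} directly from Proposition \ref{const}.

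\begin{thm}[conformal solutions are harmonic]\label{condthm}
Let $\Phi\in W^{1,2}(B_1,\R^q)$ be nonconstant and weakly conformal, and let $N\in L^\infty(B_1,\N\setminus\{0\})$. If $\dive(N\nabla\Phi)=0$, then $N$ is a.e.\ constant and $\Delta\Phi=0$.
\end{thm}

\begin{proof}
Weak solutions of a scalar uniformly elliptic equation in divergence form are continuous \cite[Theorem~8.22]{gt}, so $\Phi$ is continuous. By Proposition \ref{const}, it suffices to show that each $x_0\in B_1$ is the center of a disc on which $\Phi$ is nonconstant and satisfies \eqref{eq:growth}.

Take a disc $D\Subset B_1$ containing $x_0$ on which $\Phi$ is nonconstant. After translating and dilating the target, $\Phi(x_0)=0$ and $|\Phi|^2\le\frac18$ on $D$. For $0<\epsilon<\frac18$ let $h_\epsilon:=-\log(|\Phi|^2+\epsilon)$, so that $h_\epsilon\ge1$ on $D$. The field $F(y):=y/(|y|^2+\epsilon)$ has $\tr(P\,DF)\ge0$. Testing the equation with $\phi F(\Phi)$, we get $\int N\nabla\phi\cdot\nabla h_\epsilon\ge0$ for all bounded, compactly supported $\phi\in W^{1,2}(D)$ with $\phi\ge0$. The choice $\phi=\zeta^2/h_\epsilon$, with $\zeta\in C^\infty_c(D)$, yields
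\[ \int N\zeta^2|\nabla\log h_\epsilon|^2\le4\int N|\nabla\zeta|^2. \]
As $\epsilon\to0$, the functions $\log h_\epsilon$ stay bounded near any point where $\Phi\neq0$. By Poincar\'e's inequality they are bounded in $W^{1,2}_{loc}(D)$. They diverge on $\{\Phi=0\}$, so this set is negligible and $\Phi$ is nonconstant near $x_0$.

By Fatou's lemma there is a disc $\omega=B_r(x_0)\Subset D$ such that, along a sequence $\epsilon\to0$, the functions $\log h_\epsilon$ are bounded in $W^{1,2}(\de\omega)$, hence uniformly on $\de\omega$. Thus $3\delta:=\min_{\de\omega}|\Phi|>0$. Let $\Omega\subseteq\omega$ be a disc centered at $x_0$ on which $|\Phi|<\delta$. If $s<\delta$ and $\Omega$ meets $\{|\Phi-p|<s\}$, then $\dist(p,\Phi(\de\omega))\ge\delta$. So \eqref{eq:mono} on $\omega$, with $\kappa=0$ and radii $s<\delta$, gives \eqref{eq:growth}. For $s\ge\delta$ the bound is trivial.
\end{proof}

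\appendix
\section*{Appendix}
\renewcommand{\thesection}{A}
\setcounter{definition}{0}

Besides basic properties of Sobolev functions \cite{evans}, the proof of the main theorem uses the four classical facts below.

\begin{lemma}[Courant--Lebesgue]\label{cl}
Let $f\in W^{1,2}(B_R(x),\R^q)$ and $0<r<R$. For a set of radii $t\in(r,R)$ of positive measure, $f|_{\de B_t(x)}$ agrees with the trace of $f$ and has a continuous representative with
\[ \big(\diam f(\de B_t(x))\big)^2\le\frac{2\pi}{\log(R/r)}\int_{B_R(x)}|\nabla f|^2. \]
\end{lemma}

\begin{proof}
For a.e.\ $t$ the restriction is the trace, it is absolutely continuous, and the left-hand side is at most $2\pi t\int_{\de B_t(x)}|\nabla f|^2\,d\mathcal H^1$. Integrate with respect to $dt/t$.
\end{proof}

\begin{lemma}[weak continuity of Jacobians]\label{jac}
If $f_k\weakto f$ and $g_k\weakto g$ in $W^{1,2}(B_1)$, then $\de_1f_k\de_2g_k-\de_2f_k\de_1g_k\weakto\de_1f\de_2g-\de_2f\de_1g$ as Radon measures on $B_1$.
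\end{lemma}

\begin{proof}
The sequence is bounded in $L^1$ and equals $\de_1(f_k\de_2g_k)-\de_2(f_k\de_1g_k)$ in the sense of distributions, while $f_k\to f$ in $L^2$ by Rellich's theorem.
\end{proof}

\begin{thm}[Sto\"ilow factorization, {\cite[Sections~3.7, 3.8 and~5.5]{aim}}]\label{stoilow}
Let $D$ be a disc and let $w\in W^{1,2}(D,\R^2)$ satisfy $|\nabla w|^2\le C\det\nabla w$ a.e., for some constant $C$. Then $w$ agrees a.e.\ with $h\circ\varphi$, where $\varphi$ is a quasiconformal homeomorphism and $h$ is holomorphic. In particular, either $w$ is constant, or it is locally a quasiconformal homeomorphism outside a discrete, relatively closed subset of $D$.

A quasiconformal homeomorphism has a quasiconformal inverse and an a.e.\ positive Jacobian. It preserves null sets and satisfies the change of variables formula. Composition with it preserves $W^{1,2}_{loc}$ and obeys the chain rule.
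\end{thm}

\begin{thm}[conformal harmonic maps, \cite{helein,hartman,gulliver}]\label{harm}
A continuous $W^{1,2}_{loc}$ map from a planar domain to $\M$ which solves $-\Delta\Phi=A(\Phi)(\nabla\Phi,\nabla\Phi)$ in the sense of distributions is smooth. If it is also weakly conformal and nonconstant, it is a branched minimal immersion.
\end{thm}

\end{document}
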